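\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Factorial 3-folds in $\PP^4$ with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^4$ be a hypersurface of degree $d\ge3$ with arbitrary isolated singularities and total Tjurina number $\tau$. Over $\CC$, if $\tau<h(d-h)(d-1)$ and $h\le d/2$, we prove that $X$ is non-factorial exactly when it contains a surface of degree less than $h$. The bound is sharp for every $h$. In any characteristic, if $\tau\le2(d-1)(d-2)$, we prove that $X$ is non-factorial exactly when it contains a plane or a quadric surface.
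\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^4$ be a hypersurface $F=0$ of degree $d\ge3$ with isolated singularities, over an algebraically closed field $\Bbbk$. Let $H$ be its hyperplane section. Let $\Sigma$ be the finite scheme defined by $F$ and its partial derivatives, and let $\tau$ be its length, the total Tjurina number. If $X$ is nodal, then $\tau$ is the number of nodes. We call $X$ factorial if every Weil divisor on it is Cartier. By Lemma~\ref{lem:restriction}, this is the same as being $\QQ$-factorial. Our starting point is the main result of Cheltsov's paper \cite{Ch06}.

\begin{theorem}\label{thm:old}
A complex nodal quartic 3-fold with at most $8$ nodes is factorial. So is one with $9$ nodes, unless it contains a plane.
\end{theorem}

The Ciliberto--Di Gennaro conjecture (see \cite{CD} and \cite{Ch06}) predicts that a non-factorial complex nodal hypersurface with at most $2(d-1)(d-2)$ nodes contains a plane or a quadric surface. It was proved for $d=4$ by Shramov \cite{Sh}, for $d\ge7$ by Kloosterman \cite{Kl}, and for $d=6$ by Kvitko \cite{Kv}. The case of at most $(d-1)^2$ nodes is due to Cheltsov \cite{Ch10a,Ch10b}. For other singularities, and in positive characteristic, the papers \cite{PRS} and \cite{Li} give criteria with bounds linear in $d$.

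We make no assumption on the type of the singular points. Our first result covers a range of $\tau$ that is cubic in $d$.

\begin{theorem}\label{thm:main}
Suppose that $\Bbbk=\CC$, $d\ge4$, and
$$\tau<h(d-h)(d-1)$$
for an integer $1\le h\le d/2$. Then $\Cl(X)\otimes\QQ$ is spanned by $H$ and irreducible surfaces $T_1,\dots,T_r\subset X$, $r\ge0$, with $\sum\deg T_i<h$. In particular, $X$ is non-factorial if and only if it contains a surface of degree less than $h$.
\end{theorem}

The ``if'' part is clear, since $\Pic(X)=\ZZ H$ by the Grothendieck--Lefschetz theorem. The bound is optimal for all $d$ and $h$.

\begin{example}
Over $\CC$, let $F=xg+f_1f_2$, where $x,g,f_1,f_2$ are general forms of degrees $1,d-1,h,d-h$. Then $X$ is nodal, with $h(d-h)(d-1)$ nodes $x=g=f_1=f_2=0$. There is exactly one linear relation among the conditions they impose on forms of degree $2d-5$. Hence $\Cl(X)$ has rank $2$ (see \cite{Cy}). The surface $x=f_1=0$ is not $\QQ$-Cartier at any node, so every non-Cartier surface in $X$ contains all the nodes. A surface of degree less than $h$ would therefore cut on $x=0$ a curve of degree less than $h$ through all of them. By B\'ezout's theorem such a curve contains fewer than $h(d-1)$ nodes. Thus $X$ is non-factorial and contains no surface of degree less than $h$.
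\end{example}

Our second result shows that the conjecture needs neither nodes nor characteristic zero.

\begin{theorem}\label{thm:second}
Let $\Bbbk$ have any characteristic, and suppose that $\tau\le2(d-1)(d-2)$. Then $X$ is non-factorial if and only if one of the following holds:
\begin{itemize}
\item $X$ contains a plane, in which case $\tau\ge(d-1)^2$;
\item $X$ contains a quadric surface, $X$ is nodal, and $\tau=2(d-1)(d-2)$.
\end{itemize}
\end{theorem}

\begin{corollary}
In any characteristic, a quartic 3-fold with isolated singularities is factorial if $\tau\le8$, or if $\tau\le11$ and it contains no plane, or if $\tau\le12$ and it contains no plane and no quadric surface.
\end{corollary}

\begin{remark}
We do not know whether Theorem~\ref{thm:main} holds in positive characteristic. We make no claim about the rationality of quartics that are not nodal.
\end{remark}

Gorenstein ideals were applied to Noether--Lefschetz loci by Voisin \cite{Vo} and Otwinowska \cite{Ot}, and to nodal 3-folds by Kloosterman \cite{Kl}, whose work is the closest to ours. For singularities worse than nodes there is a new difficulty: a large part of $\Sigma$ may lie on a surface of small degree that is not contained in $X$. Over $\CC$ we deal with it by showing that divisor classes remain of type $(1,1)$ to all orders in a suitable pencil. Second-order conditions of this kind were studied in \cite{Ma}. In general we use the local vanishing of the square of a Chern class.

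\section{The proof of Theorem~\ref{thm:main}}

Put $e=d-1$. Up to and including Definition~\ref{def:relation}, the field $\Bbbk$ has any characteristic.

\begin{lemma}\label{lem:restriction}
For a smooth hyperplane section $S$, the map $\Cl(X)\to\Pic(S)$ is injective. The group $\Cl(X)/\ZZ H$ is finitely generated and torsion free.
\end{lemma}

\begin{proof}
Let $L=\OO_X(D)$ be trivial on $S$. Since $L$ is reflexive, $H^1(L(-k))=0$ for $k\gg0$. Since $H^1(\OO_S(-k))=0$ for all $k$, descending induction gives $H^1(L(-1))=0$. So $L$ has a section without zeros on the ample divisor $S$, and $D\sim0$. The group $\Pic(S)/\ZZ H$ is finitely generated and torsion free by \cite[Th\'eor\`eme 1.8]{De73}.
\end{proof}

Let $P$ be a polynomial ring in four variables, $A=P/I$ a graded quotient, and $w$ a general linear form. Put $a_j=\dim A_j$ and $c_j=\dim(A/wA)_j$. We call $I_j$ \emph{free} if it has no base points. We use two consequences of the theorems of Macaulay, Gotzmann and Green (see \cite[\S\S4.2--4.3]{BH}).
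\begin{itemize}
\item[(H1)] If $a_j\le j$, then $a_{j+1}\le a_j$. If moreover $a_{j+1}=a_j>0$, then $I_j$ and $I_{j+1}$ define the same finite scheme, of length $a_j$. In particular, $a_j\ge\min\{j+1,a_k\}$ for all $k\ge j$. The same applies to $A/wA$.
\item[(H2)] If $c_k\ge t$, then $a_j\ge\sum_{i=0}^j\min\{i+1,t\}$ for all $j\le k$.
\end{itemize}
To see (H2), suppose that the inequality fails for some $j$. Then the Macaulay expansion of $a_j$ consists of fewer than $t$ terms $\binom{i+1}{i}$ and some terms $\binom ii$. By Macaulay's bound the same is true of $a_k$, and Green's bound gives $c_k<t$.

Now let $A$ be Artinian and Gorenstein with socle degree $\sigma$, and put $j^*=\sigma+1-j$. Duality gives a third fact.
\begin{itemize}
\item[(H3)] The kernel of $w\colon A_{j-1}\to A_j$ has dimension $c_{j^*}$. Hence $a_j-a_{j-1}=c_j-c_{j^*}$.
\end{itemize}

\begin{lemma}\label{lem:operators}
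Let $M\subset A_m$ be a subspace such that $P_1M=wM$ and $w^2$ is injective on $M$. If $I_k$ is free and $m+k\le\sigma$, then $M=0$.
\end{lemma}

\begin{proof}
Define operators $\xi_i$ on $M$ by $w\xi_i(v)=x_iv$. They commute, since $w^2$ is injective on $M$. We have $Gv=w^kG(\xi)v$ for $G\in P_k$. As $w(\xi)=1$, the joint eigenvalues of the $\xi_i$ define points of $\PP^3$. Choose $G\in I_k$ vanishing at none of them. Then $G(\xi)$ is invertible, so $P_kM=w^kM=0$. Duality gives $M=0$.
\end{proof}

In the next statement $e$ can be any integer greater than $1$.

\begin{proposition}\label{prop:hilbert}
Let $\sigma=e+n-3$, where $2\le n\le e+1$, and let $1\le t\le n/2$. Suppose that $I_e$ has finitely many base points and $I_{e+1}$ is free. Then one of the following holds.
\begin{itemize}
\item[(a)] In each degree, the Hilbert function of $A$ is at least that of a complete intersection of type $(1,t,n-t,e)$. In particular, $\dim A\ge t(n-t)e$.
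\item[(b)] There are a Cohen--Macaulay curve $C\subset\PP^3$ of degree $s$, $1\le s<t$, and an integer $j$, $s\le j\le n-3$, such that $I_i=(I_C)_i$ for $i\le j+1$, and $I_j$ generates the ideal of $C$ at its generic points.
\item[(c)] $c_{n-2}=0$, and $I_e$ is not free.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\beta_j=\max\{0,\min\{j+1,t,n-1-j\}\}$. By symmetry, (a) means that
\begin{equation}\label{eq:beta}
a_j\ge\beta_0+\dots+\beta_j\quad\text{for }j\le\sigma/2.
\end{equation}
This follows from (H2) if $c_e\ge t$, so assume that $c_e<t$. If $c_{n-2}=0$, then $c_{e-1}=c_e=0$, so $w^2$ is injective on $A_{n-3}$. Lemma~\ref{lem:operators} for $M=A_{n-3}$ then gives (c). So assume that $c_{n-2}>0$.

The system $(I,w)_e$ is free, and $c_e\le e-1$. By (H1), the sequence $c_{e-1},c_e,\dots$ decreases strictly until it reaches zero. Suppose that $j\le n-2$ and $c_{j^*}>0$, and put $u=c_{j^*}+n-1-j$. Since $j^*=e+n-2-j$, we have $c_{e-1}\ge u$ and $c_e\ge u-1$. Thus $u\le t$ and $j\ge n-t\ge u$. Now (H1) gives $c_j\ge u$ and $c_{j-1}\ge u$. Therefore
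$$a_j-a_{j-1}\ge\beta_j\quad\text{and}\quad c_{j-1}\ge\beta_{j-1}.$$

Let $j_0$ be the largest $j\le n-2$ with $c_{j^*}=0$. Then $c_{j_0}\ge\beta_{j_0}$: we have just proved this if $j_0<n-2$, and assumed it if $j_0=n-2$. For $j\le j_0$ the map $w\colon A_{j-1}\to A_j$ is injective.

Suppose that $c_j\ge\beta_j$ for all $j\le j_0$. Then \eqref{eq:beta} holds for $j\le n-2$. For $n-2<j\le\sigma/2$ we have $\beta_j=0$, and we argue by induction. If $c_{j^*}\ge t$, use (H2). Otherwise $c_j\ge c_{j^*}$ by (H1), so $a_j\ge a_{j-1}$. This proves (a).

In the remaining case, take the largest $j<j_0$ with $c_j<\beta_j$. Then $c_j\le j$, and
$$c_{j+1}\le c_j\le\beta_j-1\le\beta_{j+1}\le c_{j+1}.$$
So $c_j=c_{j+1}=s$, where $1\le s<t$ and $s\le j\le n-3$. By (H1), the base schemes of $I_j$ and $I_{j+1}$ have the same purely one-dimensional part $C$, of degree $s$. For $i\le j+1$ put $M_i=(I_C)_i/I_i\subset A_i$. The form $w$ is not a zero divisor on $P/I_C$, and $\dim(P/(I_C,w))_i\ge s$ for $i\ge s-1$. Hence $M_j=wM_{j-1}$ and $M_{j+1}=wM_j$. Lemma~\ref{lem:operators} with $k=e+1$ gives $M_{j-1}=0$. Then $M_j=M_{j+1}=0$, and $M_i=0$ for $i<j-1$ by duality. This is (b).
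\end{proof}

\begin{definition}\label{def:relation}
A \emph{relation of degree $k$} is a linear functional $\nu$ on $H^0(\OO_\Sigma(k))$ that vanishes on all forms of degree $k$. We write $Z(\nu)$ for the smallest subscheme of $\Sigma$ through which $\nu$ factors.
\end{definition}

If $G$ is a form of degree $m$, then $G\nu\colon u\mapsto\nu(Gu)$ is a relation of degree $k-m$. In an affine chart containing $\Sigma$, a relation of degree $k$ is a functional on $\OO_\Sigma$ that kills the polynomials of degree at most $k$. The pairing $\nu(uv)$ on $\OO_{Z(\nu)}$ is perfect, so $Z(\nu)$ is locally Gorenstein.

For the rest of this section $\Bbbk=\CC$ and $d\ge4$. In the next proof we differentiate with respect to the hyperplane, as in the lifting arguments of \cite{St}.

\begin{lemma}\label{lem:surface}
Let $2\le n\le d$ and $1\le t\le n/2$. Let $\nu\ne0$ be a relation of degree $d+n-5$ with $\len Z(\nu)<t(n-t)e$. Then there are irreducible surfaces $T_1,\dots,T_r\subset\PP^4$, not necessarily distinct, with $1\le\sum\deg T_i<t$ and the following property: if $G_i$ is a form of degree $\deg T_i$ vanishing on $T_i$ for each $i$, then $G_1\cdots G_r\nu=0$.
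\end{lemma}

\begin{proof}
Let $V$ be the space of linear forms on $\PP^4$, let $K=\CC(V)$, and let $x\in K\otimes V$ be the generic linear form. For $y\in V$, let $\partial_y$ differentiate the coefficients in the direction $y$, so that $\partial_yx=y$.

Suppose that $k\ge0$, and that a functional $\mu$ on $H^0(\OO_\Sigma(k-1))$ satisfies $\mu(G/x)=0$ for all forms $G$ of degree $k$. Differentiating, we get $\mu(Gy^i/x^{i+1})=0$ for all $y$ and $i$. Hence $\mu=0$.

Put $\sigma=d+n-4$. By this observation, $G\mapsto\nu(G/x)$ is a non-zero functional on forms of degree $\sigma$. It defines a Gorenstein ideal $I\subset K[x_0,\dots,x_4]$ with socle degree $\sigma$: a form $G$ lies in $I$ if $\nu(GG'/x)=0$ for all $G'$ of complementary degree. This ideal contains $x$ and the ideal of $Z(\nu)$, so its colength is at most $\len Z(\nu)$. Moreover, $I_e$ is free, since it contains the partial derivatives of $F$. Thus case (b) of Proposition~\ref{prop:hilbert} holds on the hyperplane $x=0$, over the algebraic closure of $K$. Let $C,s,j$ be as in that case. The curve $C$ is determined by $I_j$, so it is defined over $K$.

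Let $G\in I_j$, let $y,z\in V$, and let $G'$ be a form of degree $\sigma-j-1$ with constant coefficients. Applying $\partial_y$ to $\nu(GzG'/x)=0$ gives
$$\nu\bigl(z\,\partial_yG\cdot G'/x\bigr)=\nu\bigl(yzGG'/x^2\bigr).$$
The right side is symmetric in $y$ and $z$. So the derivation $z\partial_y-y\partial_z$ maps $I_j$ into $I_{j+1}\subset I_C$. It therefore preserves the localization of $I_C$ at each minimal prime. In characteristic zero, it then preserves that prime too.

Such a prime defines a variety of dimension $7$ in $V\times V^\vee$. At a point $(x,q)$ with $q\ne0$, our derivations give the tangent vectors $(z(q)y-y(q)z,0)$, which span a space of dimension $4$. Hence the image of this variety in $V^\vee$ has dimension at most $3$. So each component of $C$ is the generic hyperplane section of an irreducible surface defined over $\CC$.

List these surfaces as $T_1,\dots,T_r$, repeated according to the multiplicities of $C$. Then $\sum\deg T_i=s$, and $G_1\cdots G_r\in(I_C)_s=I_s$. The first observation, applied to $\mu=G_1\cdots G_r\nu$, completes the proof.
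\end{proof}

\begin{lemma}\label{lem:bertini}
Let $T\subset\PP^4$ be an irreducible surface of degree $s<d$, and let $G$ be a general form of degree $s$ vanishing on $T$. Then $X\cap\{G=0\}$ has only one irreducible component other than $T$.
\end{lemma}

\begin{proof}
Cones over $T$ show that these forms have base locus $T$. If $s\ge2$, then $T$ lies on a hypersurface of degree at most $s-1$, namely a cone with vertex on $T$. So the linear system defines a birational map of $X$, and Bertini's theorem applies.

Let $T$ be a plane $x=y=0$. It suffices to show that the moving part of the section, a surface in $\PP^3$, has isolated singularities. If $T\not\subset X$, a general hyperplane through $T$ is not tangent to $X$ along any component of $T\cap X$. If $T\subset X$ and $F=xg_1+yg_2$, the moving part has the finite base locus $x=y=g_1=g_2=0$. In both cases Bertini's theorem gives the claim.
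\end{proof}

\begin{proposition}\label{prop:form}
Under the hypotheses of Theorem~\ref{thm:main}, there is a form $G$ of degree less than $h$ that kills every relation of degree $2d-5$ and is a product, possibly empty, of forms as in Lemma~\ref{lem:bertini}.
\end{proposition}

\begin{proof}
Consider products $G$ of this kind whose degree $m$ satisfies
$$m<h,\qquad\dim\OO_\Sigma/G\OO_\Sigma\ge m(d-m)e.$$
The empty product qualifies. Choose $G$ with $m$ maximal. Suppose that $G\nu\ne0$ for a relation $\nu$ of degree $2d-5$. Put $Z=Z(G\nu)$ and $n=d-m$. The module $\OO_Z$ is a quotient of $G\OO_\Sigma$, so
$$\len Z<\bigl(h(d-h)-m(d-m)\bigr)e\le(h-m)\bigl(n-(h-m)\bigr)e.$$
Let $t\ge1$ be minimal with $\len Z<t(n-t)e$. Then $t\le h-m\le n/2$. Lemma~\ref{lem:surface} gives a product $G'$ of the required kind, of degree $1\le s<t$, with $G'G\nu=0$. By the minimality of $t$, we have $\len Z\ge s(n-s)e$. As $\OO_Z$ is a quotient of $G\OO_\Sigma/GG'\OO_\Sigma$, we get
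$$\dim\OO_\Sigma/GG'\OO_\Sigma\ge m(d-m)e+s(d-m-s)e\ge(m+s)(d-m-s)e.$$
Since $m+s<h$, this contradicts the choice of $G$.
\end{proof}

\begin{proposition}\label{prop:pencil}
Suppose that a non-zero form $G$ of degree $m<d/2$ kills every relation of degree $2d-5$. Then $\Cl(X)\otimes\QQ$ is spanned by $H$ and the components of $X\cap\{G=0\}$.
\end{proposition}

\begin{proof}
Let $D$ be a Weil divisor, with class $\gamma\in H^2(X\setminus\Sigma,\QQ)$. Choose a general hyperplane at infinity. Let $S$ be its intersection with $X$, and let $f$ be the affine equation of $X$. For $j\ge1$ and a holomorphic function $g$ near $\Sigma$, put
$$\lambda_j(g)=\sum_{o\in\Sigma}\int_{L_o}\operatorname{Res}\Bigl[\frac{g\,dx_1\wedge\dots\wedge dx_4}{f^j}\Bigr]\cup\gamma,$$
where $L_o$ is the link of $o$ in $X$ and the residue lies in $H^3(L_o,\CC)$.

We have $\lambda_1=0$, because a holomorphic $3$-form restricts to zero on $D$. Since exact forms have zero residue,
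\begin{equation}\label{eq:parts}
\lambda_{j+1}(fg)=\lambda_j(g),\qquad j\,\lambda_{j+1}(g\,\partial_if)=\lambda_j(\partial_ig).
\end{equation}
The sum of the links is a boundary in $X\setminus\Sigma$. Hence $\lambda_j$ kills the polynomials of degree at most $jd-5$, for which the form has no pole at infinity. In degree $jd-4$ the pole at infinity is simple, and the sum of the links is homologous, up to sign, to the tube over $S$. So, up to a non-zero constant factor,
\begin{equation}\label{eq:period}
\lambda_j(g)=\int_S\operatorname{Res}\bigl[\bar g\,\Omega/\bar F^j\bigr]\cup\gamma\quad\text{if }\deg g=jd-4.
\end{equation}
Here a bar denotes the leading form, and $\Omega$ is the standard $3$-form on $\PP^3$.

We claim that $G^{2j-3}\lambda_j=0$ for all $j\ge2$. By \eqref{eq:parts} and induction, starting from $\lambda_1=0$, the functional $G^{2j-4}\lambda_j$ kills the ideal of $\Sigma$. It also kills the polynomials of degree at most
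$$jd-5-(2j-4)m\ge2d-5.$$
So it is a relation of degree $2d-5$, and $G$ kills it. This proves the claim.

Let $Q$ be a general form of degree $d-2m$ on $\PP^3$. Put $a=\bar G^2Q$ and consider the surfaces $S_t=\{\bar F+ta=0\}$, $t\in\CC$. Transport $\gamma|_S$ to a class $\gamma_t$ on $S_t$. For a form $B$ of degree $d-4$, the Taylor coefficients at $t=0$ of
$$\int_{S_t}\operatorname{Res}\bigl[B\Omega/(\bar F+ta)\bigr]\cup\gamma_t$$
are $\pm\int_S\operatorname{Res}[Ba^i\Omega/\bar F^{i+1}]\cup\gamma$. They vanish by \eqref{eq:period}, the claim and $\lambda_1=0$. So these periods vanish identically, for every determination of $\gamma_t$.

All the $S_t$ are smooth along the base curve $\Gamma=S\cap\{a=0\}$. Indeed, $da=0$ where $\bar G=0$, and $Q=0$ is transverse to $S$. The singular points of the $S_t$ are thus critical points of $a/\bar F$ on $\PP^3\setminus\{\bar F\bar G=0\}$. As $Q$ varies, these functions embed that open set in an affine space. Hence a general one has non-degenerate critical points with distinct critical values.

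Let $q$ be the node of a singular member $S_{t_0}$, and let $\delta$ be its vanishing cycle. If $B(q)\ne0$, the period over $\delta$ is asymptotic to a non-zero multiple of $(t-t_0)^{1/2}$. The monodromy sends $\gamma_t$ to $\gamma_t+(\gamma_t\cdot\delta)\delta$, and both classes have zero periods. Therefore $\gamma_t\cdot\delta=0$. So $\gamma|_S$ is monodromy invariant.

Let $Y\to W\subset\CC$ be the family of smooth members. By the global invariant cycle theorem \cite[4.1.1]{De71}, the class $\gamma|_S$ comes from a smooth compactification of $Y$. That 3-fold is rational, so its second cohomology is spanned by divisors. The complement of $\Gamma\times W$ in $Y$ is an open subset of $\PP^3$. Hence $\gamma|_S$ is a rational combination of $H$ and the components of $\Gamma$. These are the irreducible curve $S\cap\{Q=0\}$ and the hyperplane sections of the components of $X\cap\{G=0\}$. It remains to apply Lemma~\ref{lem:restriction}.
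\end{proof}

Apply Proposition~\ref{prop:pencil} to the form $G=G_1\cdots G_r$ of Proposition~\ref{prop:form}. Let $T_i$ be the surface attached to $G_i$, so that $\sum\deg T_i<h$. By Lemma~\ref{lem:bertini}, the components of $X\cap\{G=0\}$ lie in the span of $H$ and those $T_i$ that are contained in $X$. If there are no such $T_i$, then $\Cl(X)=\ZZ H$ by Lemma~\ref{lem:restriction}. This proves Theorem~\ref{thm:main}.

\section{The proof of Theorem~\ref{thm:second}}

Let $\Bbbk$ have characteristic $p\ge0$. A plane or a quadric surface in $X$ is not Cartier, since its degree is not divisible by $d$. If $X$ contains a plane, then $F=xg_1+yg_2$, and $\Sigma$ contains the scheme $x=y=g_1=g_2=0$ of length $e^2$.

So assume that $X$ is non-factorial, contains no plane, and has $\tau\le2e(e-1)$. We must show that $X$ is nodal, that $\tau=2e(e-1)$, and that $X$ contains a quadric surface.

Put $U=X\setminus\Sigma$. A vector bundle on $X$ has the same $H^0$ and $H^1$ on $U$ as on $X$. The conormal sequence
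$$0\to\OO_U(-d)\to\Omega^1_{\PP^4}|_U\to\Omega^1_U\to0$$
gives maps
$$\partial\colon H^1(U,\Omega^1_U(-k))\to H^2(U,\OO_U(-d-k)).$$
The target is the kernel of $H^3_\Sigma(\OO_X(-d-k))\to H^3(X,\OO_X(-d-k))$. By local and Serre duality, it consists of the continuous functionals on the stalks of $\OO_X(2d-5+k)$ at $\Sigma$ that kill the global sections. The partial derivatives of $F$ kill the image of $\partial$. So this image consists of relations of degree $2d-5+k$. Bott's formula shows that $H^0(U,\Omega^1_U)=0$ and that $\partial$ is injective for $k=d$. It also shows that for $k=0$ the kernel of $\partial$ is spanned by $c_1(H)\ne0$.

\begin{lemma}\label{lem:nonzero}
There is a line bundle $L$ on $U$ with $\partial c_1(L)\ne0$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:restriction}, choose $L$ whose class in $\Cl(X)/\ZZ H$ is non-zero and primitive. Suppose that $c_1(L)=\alpha c_1(H)$ with $\alpha\in\Bbbk$. If $p=0$, then $L$ is numerically proportional to $H$ on a smooth hyperplane section. This contradicts Lemma~\ref{lem:restriction}. So let $p>0$.

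We first show that $H^0(U,\Omega^2_U)=0$. The sequence
$$0\to\Omega^1_U(-d)\to\Omega^2_{\PP^4}|_U\to\Omega^2_U\to0$$
embeds this space in $H^1(U,\Omega^1_U(-d))$, and hence in the space of relations of degree $3d-5$. Suppose that there is a non-zero such relation. Then the homogeneous coordinate ring of $\Sigma$, modulo a general linear form, has a Gorenstein quotient with socle degree $3e-1$. Its ideal is free in degree $e+1$. By (H1) and descending induction, its Hilbert function is at least $3e-j$ in each degree $j\ge(3e-1)/2$. By symmetry, $\tau\ge\lfloor(3e+1)^2/4\rfloor>2e^2$, a contradiction.

Now we use the Cartier operator $\mathsf C$, as in \cite{Og}. Let $g_{ij}$ and $h_{ij}$ be transition functions of $L$ and $H$, and write
$$d\log g_{ij}-\alpha\,d\log h_{ij}=\eta_j-\eta_i.$$
The forms $d\eta_i$ glue, so they vanish. Applying $\mathsf C$ gives $c_1(L)=\alpha^{1/p}c_1(H)$. Hence $\alpha\in\mathbb F_p$, and after twisting $L$ we may assume that $\alpha=0$. Then the forms $\mathsf C\eta_i-\eta_i$ glue, so they vanish as well. By Cartier's theorem, $\eta_i=d\log v_i$ on a finer cover. So the functions $g_{ij}v_i/v_j$ are $p$-th powers. Thus $L$ is divisible by $p$, a contradiction.
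\end{proof}

Consider the non-zero relations of degree $2d-5$ of the form $\nu=g\,\partial c_1(L)$, where $g\in H^0(\OO_\Sigma)$. Choose one for which $Z=Z(\nu)$ has the least length $\ell$. For a point $o\in\Sigma$, let $\tau_o$ and $\ell_o$ be the local lengths of $\Sigma$ and $Z$.

\begin{lemma}\label{lem:local}
Let $o\in Z$. In $\OO_{\PP^4,o}$, let $f$ be the equation of $X$, $\fm$ the maximal ideal, and $\fa$ the ideal of $Z$. Let $M\subset\fa/\fa^2$ be the image of the ideal of $\Sigma$.
\begin{enumerate}
\item If $\fa$ is a complete intersection, then $f\wedge M\wedge M\wedge M=0$ in $\bigwedge^4(\fa/\fa^2)$.
\item If moreover $M\wedge M\wedge M\wedge M=0$, then $\fm^{\tau_o-\ell_o}\subset\fa$.
\item For any $\fa$, if $\tau_o=\ell_o$, then $o$ is a node.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose general affine coordinates and put $f_i=\partial f/\partial x_i$. The ideal $\fb=(f,f_1,f_2,f_3)$ is $\fm$-primary. Let $X'$ be a small affine neighbourhood of $o$ in $X$, and put $U'=X'\setminus o$.

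We claim that $c_1(L)^2\wedge dx_4=0$ in $H^2(U',\Omega^3)$. The bundle $L$ is very ample on the quasi-affine variety $U'$. So two general sections cut out a smooth curve $\Gamma'$. Let $\Gamma$ be its closure in $X'$. Our class is the image of $dx_4$ under the Gysin map
$$H^0(\Gamma',\Omega^1)=\operatorname{Ext}^2_{U'}(\OO_{\Gamma'},\Omega^3)\to H^2(U',\Omega^3).$$
The regular form $dx_4$ extends to a section of the dualizing sheaf $\omega_\Gamma=\mathcal Ext^2(\OO_\Gamma,\omega_{X'})$. So the class comes from $H^2(X',\omega_{X'})=0$, as claimed.

The bundle $E=\Omega^1_{U'}/\OO\,dx_4$ fits into a sequence
$$0\to\OO\xrightarrow{(f_1,f_2,f_3)}\OO^3\to E\to0.$$
Thus $\bigwedge^2E\cong\Omega^3\cong\OO$ and $E\cong E^\vee$. Since $H^1(U',\OO)=0$, the dual sequence shows that $H^1(U',E)\cong\OO_{\PP^4,o}/\fb$, generated by the extension class $\varepsilon$. Write the image of $g\,c_1(L)$ in this module as $\theta=\Delta\varepsilon$. The boundary map $H^1(U',E)\to H^2(U',\OO)$ is injective. It is the product with $\varepsilon$, up to sign, and it sends $\theta$ to the component $\nu_o$ of $\nu$. Hence $\fa=\fb:\Delta$. By the claim,
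$$0=\theta\cup\theta=\pm\Delta\nu_o,$$
so $\Delta\in\fa$. Gorenstein duality gives $\fb:\fa=(\fb,\Delta)\subset\fa$.

By Cramer's rule, the determinant expressing $f,f_1,f_2,f_3$ in terms of four generators of $\fa$ lies in $\fb:\fa$. So $f\wedge f_1\wedge f_2\wedge f_3=0$. The coordinates were general, so (1) follows by linearity.

(2) The module $(\fa/\fa^2)/M$ has length at most $\tau_o-\ell_o$. So its Fitting ideal in $\OO_{Z,o}$ contains $\fm^{\tau_o-\ell_o}\OO_{Z,o}$. By assumption, this Fitting ideal is zero.

(3) Here $\fa=(f,f_1,\dots,f_4)$ is a Gorenstein ideal of height $4$. Almost complete intersections are not Gorenstein \cite{Ku}, so $\fa$ is a complete intersection. As $M=\fa/\fa^2$, part (1) gives $f\in\fa^2$. Hence the $f_i$ form a basis of $\fa/\fa^2$, and $f=\sum u_{ij}f_if_j$. Differentiating, we see that the Hessian matrix is inverse to $(u_{ij}+u_{ji})$ modulo $\fa$. So $o$ is a node.
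\end{proof}

\begin{proposition}\label{prop:plane}
The scheme $Z$ is not contained in a plane.
\end{proposition}

\begin{proof}
Suppose that $Z\subset\Pi=\{x=y=0\}$. Let $G$ be a general linear combination of the partial derivatives of $F$. Since $\Pi\not\subset X$, the scheme $Y=\Pi\cap\{F=G=0\}$ is a finite complete intersection of type $(d,d-1)$. By duality on $Y$, the functionals on $\OO_Y$ that kill the forms of degree $2d-5$ are the multiples of a fixed generator by linear forms. So $I_Z=I_Y:\Delta$ for a non-zero linear form $\Delta$ on $\Pi$. Put $k=\dim\OO_Y/\Delta\OO_Y$ and $k'=\dim\OO_Z/\Delta\OO_Z$. Then
$$\ell=d(d-1)-k,\qquad k'\le k\le d.$$

A finite locally Gorenstein subscheme of a plane is a local complete intersection. So the conormal module $N$ of $Z$ in $\PP^4$ is free of rank $4$. Let $N_0\subset N$ be spanned by $x$ and $y$, and put $N_1=N/N_0$. Let $M\subset N$ be the image of the ideal of $\Sigma$, let $M_0=M\cap N_0$, and let $M_1$ be the image of $M$ in $N_1$.

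Locally on $\Pi$, the ideal $I_Y:I_Z$ is generated modulo $I_Y$ by $\Delta$. It is also generated by the determinant expressing $F,G$ in terms of two generators of $I_Z$. So $F\wedge G$ generates $\Delta\bigwedge^2N_1$. Lemma~\ref{lem:local}(1) now gives $\Delta(M_0\wedge M_0)=0$. Thus $\Delta M_0$ is orthogonal to $M_0$ under the perfect pairing $\nu(v\wedge v')$ on $N_0$. Since $\dim\Delta M_0\ge\dim M_0-2k'$, we obtain $\dim M_0\le\ell+k'$. Therefore
$$\tau\ge\ell+\dim N/M\ge2\ell-k'+\dim N_1/M_1.$$
Our bound on $\tau$ gives
\begin{equation}\label{eq:plane}
2k+k'-\dim N_1/M_1\ge4(d-1).
\end{equation}

This is impossible if $k\le d-1$. So $k=d$, which forces $G|_\Pi=\Delta u$ with $\deg u=d-2$. Then $Z$ is defined in $\Pi$ by $u=F=0$. On $\Pi$, the partial derivatives of $F$ span a space $uW$, where $W$ consists of linear forms, and $\Delta$ is general in $W$. If $\dim W\ge2$, then $\Delta$ does not divide $u$, and $k'\le d-2$. If $\dim W=1$, then $M_1$ is generated by $F$ and $\Delta u$, and $\dim N_1/M_1=k'$. Both cases contradict \eqref{eq:plane}.
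\end{proof}

Choose a general hyperplane $x_0=0$ at infinity, and put $\sigma=2e-2$. Let $V_j\subset\OO_Z$ be the image of the polynomials of degree at most $j$. Then $B=\bigoplus V_j/V_{j-1}$ is the homogeneous coordinate ring of $Z$ modulo $x_0$.

Suppose that $x$ is a linear function such that $x\nu$ kills $V_{\sigma-1}$. Subtract from $x$ its value at a point of $Z$. The minimality of $Z$ then shows that $x$ is constant on $Z$. In particular, $\nu$ does not kill $V_\sigma$, and so it defines a Gorenstein quotient $A=P/I$ of $B$ with socle degree $\sigma$. The same observation and Proposition~\ref{prop:plane} give $a_1\ge3$. We have
$$\dim A\le\ell\le\tau\le2e(e-1).$$
This excludes $e=2$, for which $\dim A=a_1+2\ge5$.

The ideal $I$ contains the restrictions of $F$ and of its partial derivatives to $x_0=0$. So $I_{e+1}$ is free and $I_e$ has finitely many base points. Apply Proposition~\ref{prop:hilbert} with $n=e+1$ and $t=2$. Case (b) would give $a_1=2$, so it does not occur.

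\begin{lemma}
Case \textup{(c)} does not occur.
\end{lemma}

\begin{proof}
Suppose that $c_{e-1}=0$. By (H3), the map $w\colon A_{j-1}\to A_j$ is injective for $j\le e$ and bijective for $j=e-1,e$. The operators $\xi_i$ from the proof of Lemma~\ref{lem:operators} act on $A_{e-2}$ with cyclic vector $w^{e-2}$. They identify $A_{e-2}$ with the ring of a finite scheme $\Gamma\subset\PP^3$ of length $r=a_{e-2}$, and $I_j=(I_\Gamma)_j$ for $j\le e$. The Hilbert function of $\Gamma$ reaches $r$ in degree $e-2$, so $I_\Gamma$ is generated in degrees at most $e-1$. Hence $A$ is a quotient of $P/(I_\Gamma,\bar F)$, where $\bar F=F|_{x_0=0}$.

The partial derivatives of $F$ vanish on $\Gamma$, and the hyperplane is general. So the scheme they define has dimension one, and its purely one-dimensional part $C$ has degree at least $r$. By Euler's formula, $p$ divides $d$. Since $X\cap C\subset\Sigma$, we get
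\begin{equation}\label{eq:curve}
\dim A\le r(e+1)\le\len(X\cap C)\le\tau\le2e(e-1).
\end{equation}
No point $o\in X\cap C$ is a node. So $\ell_o<\tau_o$ at these points by Lemma~\ref{lem:local}(3). In particular, $\ell<\tau$.

Suppose that $e\ge4$. Then $r\le2e-4$ by \eqref{eq:curve}. Apply Proposition~\ref{prop:hilbert} again, with $(e+1,e)$ in place of $(e,n)$ and with $t=2$. Only case (a) is possible, so $\dim A\ge(2e-4)(e+1)$. Hence $A=P/(I_\Gamma,\bar F)$, and $A$ has the Hilbert function of a complete intersection of type $(1,2,e-2,e+1)$. In particular, $\dim A=2e(e-1)-4$. The scheme $\Gamma$ is planar and arithmetically Gorenstein. So it is a complete intersection, of type $(1,2,e-2)$.

It follows that the kernel $K$ of $B\to A$ is generated in degrees at most $e-2$. Suppose that $K_j\ne0$ for some $j\le e-2$. Then the orthogonal complement of $V_{\sigma-j}$ under $\nu(uv)$ strictly contains $V_{j-1}$. Thus
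$$\sum_{i>\sigma-j}\dim B_i>\sum_{i<j}\dim B_i\ge\sum_{i<j}a_i=\sum_{i>\sigma-j}a_i.$$
So $K_i\ne0$ for some $i\ge e+1$, and hence for each $i=e-2,\dots,e+1$. Then $\ell\ge\dim A+4\ge\tau$, which is false.

Therefore $B=A$, and $Z$ is a complete intersection having $F$ as one of its four equations. At each point of $Z$, the element $f$ is part of a basis of $\fa/\fa^2$. Lemma~\ref{lem:local}(1) then implies that $M\wedge M\wedge M\wedge M=0$. By Lemma~\ref{lem:local}(2), the scheme $Z$ lies in a union of fat points whose multiplicities add up to at most $\tau-\ell\le4$. Such a union imposes independent conditions on forms of every degree at least $3$. This contradicts $\nu\ne0$.

Suppose that $e=3$. Then $p=2$ and $a_1=a_2=a_3=r\ge3$. By \eqref{eq:curve}, we have $r=\deg C=3$, $\Sigma=X\cap C$, $\tau=12$ and $\ell=11$. So $\Sigma$ is supported at a single point $o$. Let $J$ be the ideal of the partial derivatives at $o$. By Euler's formula it is generated by $f_1,\dots,f_4$. We have $(J,f)=(I_C,f)$, and $f$ is not a zero divisor on $C$. So $J=I_C$ by Nakayama's lemma.

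A Cohen--Macaulay curve of multiplicity at most $3$ has embedding dimension at most $3$. Hence the Hessian matrix at $o$ is non-zero. It is alternating, so its rank is at least $2$. Thus $Z$ has embedding dimension at most $2$, and the Gorenstein ideal $\fa$ is a complete intersection. The determinant expressing $f_1,\dots,f_4$ in terms of generators of $\fa$ lies in $J:\fa=J\subset\fa$. Together with Lemma~\ref{lem:local}(1), this gives $M\wedge M\wedge M\wedge M=0$. Now Lemma~\ref{lem:local}(2) gives $\fa=\fm$, which contradicts $\ell=11$.
\end{proof}

So case (a) holds, and $\dim A=\ell=\tau=2e(e-1)$. Hence $Z=\Sigma$ and $B=A$, and $A$ has the Hilbert function of a complete intersection of type $(1,2,e-1,e)$. By Lemma~\ref{lem:local}(3), the 3-fold $X$ is nodal. The partial derivatives of $F$ then have finitely many common zeros, so $I_e$ is free.

View $A$ as a quotient of a polynomial ring in three variables. Its ideal contains a quadric $q$ and a form $u$ of degree $e-1$ that is not a multiple of $q$. Suppose that they have a common factor, say $q=xy$ and $u=xu'$. Then the non-zero ideal $xA$ is killed by $y$, $u'$ and a general element of $I_e$. These form a regular sequence of type $(1,e-2,e)$. So $xA$ vanishes in degree $2e-2$, which is impossible because it contains the socle. Thus $q$ and $u$ are coprime. By comparing lengths, they generate the ideal of $A$ together with a general element of $I_e$.

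Consequently, $\Sigma$ is a reduced complete intersection $x=q=u=v=0$ of type $(1,2,e-1,e)$ in $\PP^4$. The form $F$ is singular along $\Sigma$, so $F\in(x,q,u,v)^2$. If $e\ge4$, comparison of degrees gives $F\in(x,q)$. If $e=3$, then modulo $x$ the form $F$ is a quadratic form in $q$ and $u$, and so it is a product of two quadrics. In both cases $X$ contains a quadric surface. This proves Theorem~\ref{thm:second}.

\end{document}
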